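\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Afr{{\mathfrak A}}
\newcommand\Bc{{\mathcal B}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Qc{{\mathcal Q}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Ball{{\mathbf B}}
\newcommand\Ex{{\mathbb E}}
\newcommand\eps{\epsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\SSt{\operatorname{SS}}

\begin{document}

\title[A de Finetti theorem without quantum symmetry]{Symmetric states on free product $C^*$-algebras: a de Finetti theorem without quantum symmetry}
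\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a de Finetti theorem for symmetric states on $*_1^\infty A$ that assumes no quantum symmetry.
Every symmetric state whose GNS vector is separating, and so every symmetric trace, arises in exactly one way by attaching amalgamated free products, site by site, to an exchangeable system that has no such decomposition.
This system, the core, equals the tail algebra exactly when the state is quantum symmetric.
It consists of precisely those operators that can be recovered after any nondegenerate free noise has been applied at all sites.
For traces, we show that the nonmicrostates free entropy per site is the free entropy of one site relative to the core, and that the core carries no microstates entropy.
It follows that completely positive entropy characterizes the Connes embeddable free product traces.
We also prove a Sanov theorem for symmetric states that is uniform in the matrix size.
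It reduces every mean field model of bounded matrices, at every temperature, to a variational problem for one site.
\end{abstract}

\maketitle

\section{Introduction}

The classical de Finetti theorem says two things about an exchangeable sequence of random variables.
The variables are conditionally independent given the tail, and their joint law can be rebuilt from the tail and one conditional distribution.
Hewitt and Savage~\cite{HS55} expressed this in terms of symmetric measures, and St\o rmer~\cite{St69} proved the corresponding result for symmetric states on an infinite tensor power of a $C^*$-algebra.
Together with an entropy per site and a variational principle, St\o rmer's theorem underlies the rigorous theory of mean field models \cite{FSV80}, \cite{RW89}.

When different variables need not commute, only the first statement survives.
K\"ostler~\cite{K10} proved conditional independence in the sense of commuting squares, and Del Vecchio and Rossi~\cite{DR26} have recently extended his theorem to non-faithful states.
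But this independence does not determine mixed moments: tensor independent, free and $q$-Gaussian sequences are all exchangeable with trivial tail.
The joint law has been recovered under further hypotheses, such as the vanishing of crossing cumulants (Lehner~\cite{L06}) or invariance under quantum permutations (K\"ostler and Speicher~\cite{KSp09}; see also~\cite{C09}).
Dykema, K\"ostler and Williams~\cite{DKW} put the subject in St\o rmer's form by introducing the symmetric and the quantum symmetric states on the universal unital free product $\Afr=*_1^\infty A$.
They classified the quantum symmetric ones by amalgamated free products over the tail $C^*$-algebra.
This leaves the question of how much of that description holds for a state that is only symmetric, and of what obstructs the rest.

In this paper, we answer the question for all symmetric states whose GNS vector is separating.
This is the generality of \cite{K10} and~\cite{KSp09}, and it includes all symmetric traces.
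Let $\Mc$ be the von Neumann algebra of such a state, and let $\Mc_i$ be the algebra fixed by the permutations that fix $i$.
We construct (\S\ref{sec:core}) a canonical invariant subalgebra $\Cc$, the \emph{core}, such that
\begin{equation}\label{eq:intro}
\Mc=(*_\Cc)_{i=1}^\infty\big(\Cc*_{\Cc_i}\Mc_i\big),\qquad \Cc_i=\Cc\cap\Mc_i .
\end{equation}
The core has no further decomposition of this kind, and this property determines it (Theorem~\ref{thm:descr}).
The quantum symmetric states are those whose core is the tail algebra, and for them \eqref{eq:intro} is the free de Finetti theorem.

Our main result, Theorem~\ref{thm:noise}, identifies the core.
It is exactly the part of $\Mc$ that no nondegenerate free noise can destroy.
For a simple instance, let $y_1,y_2,\ldots$ be independent symmetric random signs, let $s_1,s_2,\ldots$ be a free semicircular family that is free from them, and put $z_i=y_i+\sqrt t\,s_i$.
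However large $t$ is,
\[
\frac1n\sum_{j=1}^n z_jz_1z_j\longrightarrow y_1\quad\text{strongly},
\]
so the noisy sequence contains the original one.
The theorem says that every failure of freeness over the tail, in any degree, has an effect of this kind.

For traces, this has two consequences for Voiculescu's free entropy (\S\ref{sec:entropy}).
Classically, the entropy per site of an exchangeable sequence is the entropy of one variable given the tail.
In the free setting the tail must be replaced by the core: if $y_1,y_2,\ldots$ are exchangeable finite tuples that generate $\Mc$, then
\[
\lim_{n\to\infty}\frac1n\chi^*(y_1,\ldots,y_n)=\chi^*(y_1:\Cc_1).
\]
Moreover, no element of $\Cc_1$ has positive microstates entropy per site.
So a symmetric trace has completely positive entropy if and only if it is a Connes embeddable free product trace (Theorem~\ref{thm:cpe}).
Here a condition on entropy takes the place of the quantum permutation group.

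Finally, in \S\ref{sec:sanov}, we apply the same deconvolution idea to matrices and obtain the variational principle.
For $n$ bounded matrices of size $N$ with an arbitrary mean field interaction, the free energy is given by a variational problem for the law of one site, with an error that tends to zero as $n\to\infty$ \emph{uniformly in $N$}.
No convexity or smallness is assumed.

The existence of the core rests on a criterion of Nica, Shlyakhtenko and Speicher~\cite{NSS02}.
The idea of a subalgebra of zero entropy comes from Pinsker's factor in ergodic theory and from the Pinsker algebras of Hayes, Jekel, Nelson and Sinclair~\cite{HJNS21}, which Jekel and Kunnawalkam Elayavalli~\cite{JK24} related to freeness for Haar random unitaries.
Those papers start from free products or their matrix models, whereas here freeness is deduced from exchangeability.
In \S\ref{sec:sanov} we decompose a Gibbs measure by a weak Gaussian observation, a method due to Eldan~\cite{E20}; see also \cite{EM22} and~\cite{A19}.
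What we add is that free deconvolution controls interactions of every degree, independently of $N$.

We do not classify the cores themselves, and Example~\ref{ex:rigid} shows that every system embeds in one.
Nor do we treat states whose GNS vector fails to be separating, except in \S\ref{sec:sanov}, where the issue does not arise.

\section{Preliminaries and Definitions}
\label{sec:prelims}

Let $A$ be a unital $C^*$-algebra and let $\lambda_i:A\to\Afr$ be the canonical embeddings.
The group $S_\infty$ of finite permutations of $\Nats$ acts on $\Afr$, and $\SSt(A)$ denotes the weak$^*$-compact set of invariant, or \emph{symmetric}, states.
For $\psi\in\SSt(A)$ with GNS representation $\pi_\psi$, put $\Mc_\psi=\pi_\psi(\Afr)''$ and let $\hat\psi$ be the vector state.
We call $\psi$ \emph{separating} if $\hat\psi$ is faithful on $\Mc_\psi$.

Every von Neumann algebra $\Mc$ below carries a faithful normal state $\varphi$, and $\|x\|_2=\varphi(x^*x)^{1/2}$.
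A \emph{subalgebra} will always be a unital von Neumann subalgebra $\Pc$ with a $\varphi$-preserving normal conditional expectation $E_\Pc$.
By Takesaki's theorem~\cite{T72}, intersections and joins of subalgebras are subalgebras, as are the fixed point algebras of groups of $\varphi$-preserving automorphisms.
We write $\Pc\ominus\Dc=\Pc\cap\ker E_\Dc$.
On bounded sets, $\|\cdot\|_2$ gives the strong topology.
So the usual theorems on orthogonal projections give the strong limits
\begin{equation}\label{eq:limits}
(E_\Pc E_\Qc)^n(x)\to E_{\Pc\cap\Qc}(x),\qquad E_{\Pc_\alpha}(x)\to E_{\bigcap_\alpha\Pc_\alpha}(x)
\end{equation}
for subalgebras $\Pc,\Qc$ and for a decreasing net of subalgebras $\Pc_\alpha$.

``Free over $\Dc$'' means free with amalgamation with respect to $E_\Dc$.
Two algebras that are free over $\Dc$ intersect in $\Dc$.
A family is free over $\Dc$ if and only if each member is free over $\Dc$ from the join of the others.
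For amalgamated free products of von Neumann algebras, see~\cite{U99}.
We use two results of~\cite{NSS02}.
The first (see Proposition~3.7 and Corollary~3.9 there) is the identity $(\Bc*_\Dc\Pc)*_\Pc\Nc=\Bc*_\Dc\Nc$.

\begin{prop}\label{prop:trans}
Let $\Dc\subseteq\Bc$ and $\Dc\subseteq\Pc\subseteq\Nc$ be subalgebras.
Then $\Bc$ and $\Nc$ are free over $\Dc$ if and only if $\Bc$ and $\Pc$ are free over $\Dc$ and, in addition, $\Bc\vee\Pc$ and $\Nc$ are free over $\Pc$.
\end{prop}

The second is \cite[Theorem 3.5]{NSS02}.
In it, $\kappa_k^\Bc$ denotes the $k$-th $\Bc$-valued free cumulant.

\begin{prop}\label{prop:NSS}
Let $\Dc\subseteq\Bc$ and $\Nc$ be subalgebras.
Then $\Bc$ and $\Dc\vee\Nc$ are free over $\Dc$ if and only if, for all $k\ge1$ and $b_1,\ldots,b_k\in\Nc$, the map
\begin{equation}\label{eq:K}
K(c_1,\ldots,c_{k-1})=\kappa_k^\Bc(b_1c_1,\ldots,b_{k-1}c_{k-1},b_k)\qquad(c_r\in\Bc)
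\end{equation}
takes values in $\Dc$ and is unchanged when $E_\Dc$ is applied to any one of its arguments.
\end{prop}

Each map \eqref{eq:K} is a finite linear combination of nested conditional expectations, so it is normal in each argument.

\begin{defi}
Let $\beta$ be a $\varphi$-preserving action of $S_\infty$ on $\Mc$.
Let $\Sigma_i\subseteq S_\infty$ be the stabilizer of $i$, and let the \emph{site algebra} $\Mc_i$ be its fixed point algebra.
We call $\Mc$ a \emph{symmetric system} if the $\Mc_i$ generate it.
A \emph{subsystem} is an invariant subalgebra $\Pc$ that is generated by the algebras $\Pc_i=\Pc\cap\Mc_i$.
We write $E_i=E_{\Mc_i}$, and $\Tc$ for the fixed point algebra of $S_\infty$.
\end{defi}

The restriction of $\beta_\sigma$ to $\Mc_1$ depends only on $\sigma(1)$.
Thus an element $x=x_1$ of $\Mc_1$ has well-defined translates $x_i\in\Mc_i$, and a subalgebra $\Bc_1\subseteq\Mc_1$ has translates $\Bc_i$.
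We put $\Bc_{\ne i}=\bigvee_{j\ne i}\Bc_j$.

If $\psi\in\SSt(A)$ is separating, then $\Mc_\psi$ is a symmetric system, and $\Tc$ is its tail algebra \cite[Proposition 5.2.4]{DKW}.
All that we need about quantum symmetry is the following consequence of \cite[Proposition 3.1 and Theorem 6.1]{DKW}: such a $\psi$ is quantum symmetric if and only if the algebras $W^*(\Tc\cup\pi_\psi\lambda_i(A))$ are free over $\Tc$.

By \eqref{eq:limits}, $E_1(x)$ is the strong limit of the averages of $\beta_\sigma(x)$ over $\Sigma_1\cap S_n$.
Hence, for every subsystem $\Pc$,
\begin{equation}\label{eq:square}
E_\Pc E_i=E_iE_\Pc=E_{\Pc_i}.
\end{equation}
The next lemma is a form of the conditional independence in~\cite{K10}.

\begin{lemma}\label{lem:indep}
Let $a,b$ lie in the $*$-algebra generated by $\Mc_1,\ldots,\Mc_m$, and let $\sigma\in\Sigma_1$ map $\{2,\ldots,m\}$ to a set disjoint from it.
Then $E_1(a\beta_\sigma(b))=E_1(a)E_1(b)$.
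\end{lemma}
\begin{proof}
Let $c\in\Mc_1$.
Since $\varphi$ is invariant under the permutations fixing $1,\ldots,m$, the number $\varphi(ca\beta_\sigma(b))$ is the same for all such $\sigma$.
Their proportion in $\Sigma_1\cap S_n$ tends to $1$.
Averaging shows that this number is $\varphi(caE_1(b))=\varphi(cE_1(a)E_1(b))$.
\end{proof}

\section{Symmetric states arising from free extensions}
\label{sec:ext}

In this section, we describe how to enlarge a symmetric system freely at each site.

\begin{defi}
A symmetric system $\Mc$ is a \emph{free extension} of a subsystem $\Pc$ if $\Pc$ and $\Mc_i$ are free over $\Pc_i$ for every $i$, and the family $(\Pc\vee\Mc_i)_{i\ge1}$ is free over $\Pc$.
\end{defi}

\begin{lemma}\label{lem:site}
Let $\Pc$ be a subsystem of $\Mc$, and let $\Pc_1\subseteq\Bc_1\subseteq\Mc_1$ be a subalgebra whose translates generate $\Mc$.
The following are equivalent:
\begin{enumerate}[(i)]
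\item $\Bc_1$ and $\Pc_1\vee\Bc_{\ne1}$ are free over $\Pc_1$;
\item $\Pc$ and $\Bc_i$ are free over $\Pc_i$ for every $i$, and $(\Pc\vee\Bc_i)_{i\ge1}$ is free over $\Pc$.
\end{enumerate}
If they hold, then $\Bc_1=\Mc_1$, so $\Mc$ is a free extension of $\Pc$.
\end{lemma}
\begin{proof}
Put $\Nc=\Pc_1\vee\Bc_{\ne1}=\bigvee_{j\ne1}(\Pc\vee\Bc_j)$.
The equivalence follows from symmetry and Proposition~\ref{prop:trans}, applied to $\Pc_1\subseteq\Pc\subseteq\Nc$.

Assume (i) and (ii).
The space $L^2(\Nc)\ominus L^2(\Pc)$ is an orthogonal sum of spaces of reduced words, indexed by nonempty finite sequences in $\Nats\setminus\{1\}$.
The group $\Sigma_1$ permutes these spaces with infinite orbits, so it fixes no nonzero vector in their sum.
Hence $E_1=E_{\Pc_1}$ on $\Nc$.

Let $\Nc_0$ be the $*$-algebra generated by $\Pc_1$ and the $\Bc_j$ with $j\ne1$.
A weakly dense $*$-subalgebra of $\Mc$ is spanned by $\Bc_1$ and the words
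\[
w=a_0b_1a_1\cdots b_ka_k\qquad(k\ge1)
\]
in which $b_r\in\Nc_0\cap\ker E_{\Pc_1}$, $a_0,a_k\in\Bc_1$, and the other $a_r$ lie in $\Bc_1\ominus\Pc_1$.
It suffices to show $E_1(w)=0$.
Choose $\sigma$ as in Lemma~\ref{lem:indep}, with $m$ larger than all the indices in $w$.
Since $E_1(b_1)=0$, that lemma gives $E_{\Pc_1}(b_1^*c\,\beta_\sigma(b_1))=0$ for $c\in\Pc_1$.
In the product $w^*\beta_\sigma(w)$, write the middle factor $a_0^*a_0$ as the sum of $c=E_{\Pc_1}(a_0^*a_0)$ and a centered element.
Apart from their end factors $a_k^*$ and $a_k$, both resulting terms are alternating centered words that begin and end in $\Nc\ominus\Pc_1$.
By (i) and Lemma~\ref{lem:indep}, $\|E_1(w)\|_2^2=\varphi(w^*\beta_\sigma(w))=0$.
\end{proof}

Now let $\Pc$ be any symmetric system, and let $\Bc\supseteq\Pc_1$ be a von Neumann algebra with a faithful normal conditional expectation onto $\Pc_1$.
Take copies $\Bc_i\supseteq\Pc_i$ of this inclusion and put
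\[
\Pc[\Bc]=(*_\Pc)_{i=1}^\infty\big(\Pc*_{\Pc_i}\Bc_i\big),
\]
with the state $\varphi\circ E_\Pc$.
Let $\sigma\in S_\infty$ act on $\Pc$ as before and carry $\Bc_i$ identically to $\Bc_{\sigma(i)}$.
By Lemma~\ref{lem:site}, $\Pc[\Bc]$ is a free extension of $\Pc$ with site algebras $\Bc_i$.
Conversely, freeness determines mixed moments, so every free extension $\Mc$ of $\Pc$ is canonically isomorphic to $\Pc[\Mc_1]$.

Each unital $*$-homomorphism $\theta:A\to\Bc$, with translates $\theta_i:A\to\Bc_i$, now gives a symmetric state
\begin{equation}\label{eq:state}
\psi=\varphi\circ E_\Pc\circ(*_{i=1}^\infty\theta_i).
\end{equation}
When $S_\infty$ acts trivially on $\Pc$, this is the construction of quantum symmetric states in~\cite{DKW}.

\section{The core of a symmetric system}
\label{sec:core}

\begin{defi}
A subalgebra $\Dc_1\subseteq\Mc_1$ \emph{splits} $\Mc$ if $\Mc_1$ and $\Dc_1\vee\Mc_{\ne1}$ are free over $\Dc_1$.
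\end{defi}

If $\Dc_1$ splits $\Mc$, then $\Dc=\bigvee_i\Dc_i$ lies in $\Dc_1\vee\Mc_{\ne1}$, so $\Dc\cap\Mc_1=\Dc_1$.
By Lemma~\ref{lem:site}, the splitting subalgebras are therefore exactly the first site algebras of those subsystems of which $\Mc$ is a free extension.
Each of them contains $\Tc$, because $\Tc\subseteq\Mc_1\cap\Mc_2$.

\begin{prop}\label{prop:core}
There is a smallest subalgebra $\Cc_1$ that splits $\Mc$.
\end{prop}
\begin{proof}
Certainly $\Mc_1$ splits $\Mc$.
Use Proposition~\ref{prop:NSS} with $\Bc=\Mc_1$ and $\Nc=\Mc_{\ne1}$, and note that the maps $K$ do not depend on the subalgebra being tested.
If $\Dc_1$ and $\Dc_1'$ split $\Mc$, then each $K$ has values in $\Dc_1\cap\Dc_1'$ and is unchanged when $(E_{\Dc_1}E_{\Dc_1'})^n$ is applied to one argument.
By \eqref{eq:limits} and normality, $\Dc_1\cap\Dc_1'$ splits $\Mc$.
So the splitting subalgebras form a decreasing net.
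The second limit in \eqref{eq:limits} shows in the same way that their intersection splits $\Mc$.
\end{proof}

\begin{defi}
The \emph{core} of $\Mc$ is the subsystem $\Cc=\Cc(\Mc)=\bigvee_i\Cc_i$.
We call $\Mc$ \emph{rigid} if $\Cc(\Mc)=\Mc$, that is, if it is not a free extension of any proper subsystem.
\end{defi}

Splittings pass to subsystems, much as in Kurosh's theorem on subgroups of free products.

\begin{prop}\label{prop:sub}
If $\Dc_1$ splits $\Mc$ and $\Qc$ is a subsystem, then $\Dc_1\cap\Qc$ splits $\Qc$.
In particular, $\Cc(\Qc)\subseteq\Cc(\Mc)$.
\end{prop}
\begin{proof}
By \eqref{eq:square}, the maps $K$ for $\Qc$ are restrictions of maps $K$ for $\Mc$.
So their values lie in $\Dc_1\cap\Qc$.
Fix $b_1,\ldots,b_k\in\Qc_{\ne1}$ and fix all arguments but one in $\Qc_1$.
This gives a normal linear map $L:\Mc_1\to\Mc_1$ with $LE_{\Dc_1}=L$.
It is a linear combination of compositions of $E_1$ with multiplications by elements of $\Qc$, so it commutes with $E_\Qc$.
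For $c\in\Qc_1$ we get
\[
L(c)=E_\Qc L(c)=E_\Qc L(E_{\Dc_1}c)=L(E_\Qc E_{\Dc_1}c),
\]
and $E_\Qc E_{\Dc_1}c\in\Qc_1$.
Iteration and \eqref{eq:limits} give $L(c)=L(E_{\Dc_1\cap\Qc}c)$.
Now apply Proposition~\ref{prop:NSS}.
\end{proof}

\begin{example}\label{ex:rigid}
The case $k=2$ of \eqref{eq:K} shows that
\[
E_1(b^*xb)\in\Cc_1\qquad\text{if }x\in\Mc_1,\ b\in\Mc_2\text{ and }E_1(b)=0.
\]
In an infinite tensor power of $(\Bc,\varphi)$, take $x$ in the first factor and $b\ne0$ centered in the second.
The element above is then $\varphi(b^*b)x$, so St\o rmer's product states give rigid systems.
For $q$-Gaussians $g_i$ with $0<|q|<1$ (see~\cite{BS91}) we have $E_1(g_2g_1g_2)=qg_1$, so they too generate a rigid system.
The tensor product of any symmetric system with a sequence of independent symmetric signs $y_i$ is rigid, because $y_2xy_2=x$.
\end{example}

\section{Recovering the core from free noise}
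\label{sec:noise}

In this section, we characterize the core as the part of a system that survives noise.

\begin{defi}
A \emph{noisy copy} of a symmetric system $\Pc$ is a subsystem $\Qc$ of a free extension of $\Pc$ such that $E_\Pc(\Qc_1)$ is $\sigma$-weakly dense in $\Pc_1$.
\end{defi}

The density condition says only that distinct normal states of $\Pc_1$ induce distinct states of $\Qc_1$.
It puts no bound on the strength of the noise.

\begin{thm}\label{thm:noise}
Let $\Pc$ be a symmetric system.
\begin{enumerate}[(i)]
\item If $\Mc$ is a free extension of $\Pc$ and $\Qc\subseteq\Mc$ is a noisy copy of $\Pc$, then $\Cc(\Qc)=\Cc(\Mc)=\Cc(\Pc)$ as subalgebras of $\Mc$.
\item There is a noisy copy $\Qc$ of $\Pc$ with $\Qc\cap\Pc=\Cc(\Pc)$.
\end{enumerate}
Thus an element of $\Pc$ lies in the core if and only if it lies in every noisy copy of $\Pc$.
\end{thm}
\begin{proof}
For (i), it suffices to prove $\Cc(\Qc)=\Cc(\Mc)$, since $\Pc$ is a noisy copy of itself.
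Put $\Dc=\Cc(\Qc)$.
By Proposition~\ref{prop:sub} we have $\Dc\subseteq\Cc(\Mc)\subseteq\Pc$, and we must show that $\Dc_1$ splits $\Mc$.

Form the system $\Mc'=\Dc[\Mc_1]$, with state $\varphi'$, and identify its site algebras with the $\Mc_i$.
In both $\Mc$ and $\Mc'$,
\begin{equation}\label{eq:both}
\Mc_i\text{ and }\Pc_i\vee\Mc_{\ne i}\text{ are free over }\Pc_i .
\end{equation}
In $\Mc$ this is the hypothesis.
In $\Mc'$ it follows from freeness over $\Dc_i$ and Proposition~\ref{prop:trans}, applied to $\Dc_i\subseteq\Pc_i\subseteq\Mc_i$.

A \emph{word} of length $m$ is a sequence of letters $x_r\in\Mc_{i(r)}$, $1\le r\le m$, each with a specified site.
It can be multiplied out in either system.
Put
\[
\Delta(x_1,\ldots,x_m)=\varphi(x_1\cdots x_m)-\varphi'(x_1\cdots x_m).
\]
This is linear and normal in each letter.
It vanishes when all the letters come from the algebras $\Qc_i$, since these generate a copy of $\Dc[\Qc_1]$ in both systems.
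We show by induction on $m$ that it always vanishes.
The case $m=1$ is clear.
Let $m\ge2$, and assume that $\Delta$ vanishes on all shorter words.

We claim that $\Delta(w)=0$ if $w$ has length $m$ and has a letter at some site $i$ that lies in $\Mc_i\ominus\Pc_i$.
By linearity, assume that every letter at site $i$ lies in $\Pc_i$ or in $\Mc_i\ominus\Pc_i$.
Then
\[
w=w_0a_1w_1\cdots a_kw_k,\qquad k\ge1,\quad a_r\in\Mc_i\ominus\Pc_i,
\]
where the $w_r$ are possibly empty words whose letters are in $\Pc_i$ or at other sites.
If $w_r$ is empty for some $0<r<k$, then two letters merge and the induction hypothesis applies.
If $w=w_0a_1$ or $w=a_1w_1$, then both states vanish on $w$ by~\eqref{eq:both}.

In the remaining cases, each $w_r$ has length at most $m-2$.
The element $c_r=E_{\Pc_i}(w_r)$ is determined by the values of the state on the words $cw_r$ with $c\in\Pc_i$.
These have length less than $m$, so $c_r$ is the same in $\Mc$ and in $\Mc'$.
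Replace every nonempty $w_r$ in $w$ by $w_r-c_r$.
By \eqref{eq:both}, both states vanish on the result.
Its expansion consists of $w$ and of terms in which some $w_r$ has been replaced by $c_r$.
After $c_r$ is absorbed into a neighboring letter $a_r$ or $a_{r+1}$, these terms are shorter words.
Hence $\Delta(w)=0$, as claimed.

By \eqref{eq:square}, $E_\Pc=E_{\Pc_i}$ on $\Mc_i$.
The claim therefore gives
\begin{equation}\label{eq:Delta}
\Delta(x_1,\ldots,x_m)=\Delta(E_\Pc x_1,\ldots,E_\Pc x_m).
\end{equation}
The left side is zero when $x_r\in\Qc_{i(r)}$ for all $r$.
Using density and normality in one letter at a time, we see that $\Delta$ vanishes on all words of length $m$ with letters from the $\Pc_i$.
By \eqref{eq:Delta} again, it vanishes on all words of length $m$.
This completes the induction.
So the identity maps of the $\Mc_i$ extend to a state-preserving isomorphism of $\Mc$ with $\Mc'$, and $\Dc_1$ splits $\Mc$.

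For (ii), let $\Cc=\Cc(\Pc)$, let $\Pc'$ be a second copy of $\Pc$, and put $\Mc=\Pc*_\Cc\Pc'$, with $S_\infty$ acting on both copies.
Let $\Bc_1=\Pc_1\vee\Pc_1'$ and $\Nc=\Pc\vee\Pc'_{\ne1}=\Pc_1\vee\Bc_{\ne1}$.
The algebra $\Pc_1'$ is free from $\Cc$ over $\Cc_1$, and $\Cc\vee\Pc_1'$ is free from $\Nc$ over $\Cc$.
By Proposition~\ref{prop:trans}, $\Pc_1'$ is free from $\Nc$ over $\Cc_1$, and hence $\Bc_1$ is free from $\Nc$ over $\Pc_1$.
By Lemma~\ref{lem:site}, $\Mc$ is a free extension of $\Pc$.

Let $\alpha$ be the automorphism that exchanges $\Pc$ and $\Pc'$.
It commutes with $S_\infty$.
Let $\Qc$ be generated by the $\alpha$-fixed elements of the site algebras.
For $x\in\Pc_1$, the element $x+\alpha(x)-E_\Cc(x)$ lies in $\Qc_1$, and $E_\Pc$ maps it to $x$.
So $\Qc$ is a noisy copy of $\Pc$.
It contains $\Cc$, and $\Qc\cap\Pc\subseteq\Pc\cap\alpha(\Pc)=\Cc$.
\end{proof}

Here is the case of additive semicircular noise.

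\begin{cor}\label{cor:semi}
Let $\Pc$ be a tracial symmetric system with core $\Cc$.
Let $y=(y^r)_r$ be a finite or countable family of self-adjoint elements of $\Pc_1$ whose translates generate $\Pc$.
Let $(s_i^r)_{i,r}$ be a standard free semicircular family, free from $\Pc$, let $t>0$, and put
\[
z_i^r=y_i^r+\sqrt t\,s_i^r,\qquad\Qc=W^*(z_1,z_2,\ldots).
\]
Then $\Cc(\Qc)=\Cc$ and $\Qc_1=\Cc_1\vee W^*(z_1)$.
\end{cor}
\begin{proof}
The family $s_1$ is free from $\Nc=\Pc\vee W^*(s_2,s_3,\ldots)$, so $\Pc_1\vee W^*(s_1)$ is free from $\Nc$ over $\Pc_1$.
By Lemma~\ref{lem:site}, $\Pc*W^*(s_1,s_2,\ldots)$ is a free extension of $\Pc$, and $\Qc$ is a subsystem of it.
By the free Wick formula, $E_\Pc$ sends a monomial in the $z_i^r$ to the same monomial in the $y_i^r$, plus a polynomial of lower degree in the $y_i^r$.
So $E_\Pc(\Qc)$ contains all polynomials in the $y_i^r$, and $E_\Pc(\Qc_1)=E_1E_\Pc(\Qc)$ is dense in $\Pc_1$.
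Theorem~\ref{thm:noise} gives the first assertion.
For the second, apply Lemma~\ref{lem:site} in $\Qc$ to the subsystem $\Cc$ and the algebra $\Cc_1\vee W^*(z_1)$.
\end{proof}

\section{Description of symmetric states}
\label{sec:descr}

We can now state the de Finetti theorem, in a form parallel to \cite[Theorem 7.3]{DKW}.

\begin{defi}
Let $\mathcal R(A)$ be the set of equivalence classes of quadruples $(\Cc,\Bc,F,\theta)$ in which
\begin{enumerate}[(i)]
\item $\Cc$ is a rigid symmetric system,
\item $\Bc\supseteq\Cc_1$ is a von Neumann algebra and $F:\Bc\to\Cc_1$ is a faithful normal conditional expectation,
\item $\theta:A\to\Bc$ is a unital $*$-homomorphism, and the translates of $\theta(A)$ generate $\Cc[\Bc]$.
\end{enumerate}
An equivalence consists of an isomorphism of systems $\Cc\to\Cc'$ and a $*$-isomorphism $\Bc\to\Bc'$ that agree on $\Cc_1$ and carry $F,\theta$ to $F',\theta'$.
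\end{defi}

\begin{thm}\label{thm:descr}
Every symmetric system is a free extension of exactly one rigid subsystem, namely its core.
Formula \eqref{eq:state}, with $\Pc=\Cc$, defines a bijection from $\mathcal R(A)$ onto the set of separating symmetric states on $\Afr$.
Under this bijection,
\[
\Mc_\psi=\Cc[\Bc],\qquad\Cc(\Mc_\psi)=\Cc,\qquad(\Mc_\psi)_1=\Bc .
\]
The state $\psi$ is quantum symmetric if and only if $\Cc=\Tc$, that is, if and only if $S_\infty$ acts trivially on the core.
\end{thm}
\begin{proof}
If $\Mc$ is a free extension of $\Pc$, then $\Cc(\Pc)=\Cc(\Mc)$ by Theorem~\ref{thm:noise}.
Taking $\Pc=\Cc(\Mc)$ shows that the core is rigid.
Taking $\Pc$ rigid shows that $\Pc=\Cc(\Mc)$.

Given a quadruple, condition (iii) identifies the GNS representation of $\psi$ with the representation on $L^2(\Cc[\Bc])$.
So $\psi$ is separating and $\Mc_\psi=\Cc[\Bc]$.
The core of this system is $\Cc$, and its first site algebra is $\Bc$ by Lemma~\ref{lem:site}.
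Thus $\psi$ determines the quadruple.
Conversely, every separating $\psi$ arises from $\big(\Cc(\Mc_\psi),(\Mc_\psi)_1,E_{\Cc_1},\pi_\psi\lambda_1\big)$.

If $\Cc=\Tc$, then the site algebras are free over $\Tc$, so $\psi$ is quantum symmetric.
If $\psi$ is quantum symmetric, then $\Mc_\psi$ is the free product over $\Tc$ of the algebras $W^*(\Tc\cup\pi_\psi\lambda_i(A))$, which therefore have state-preserving expectations.
Lemma~\ref{lem:site}, with $\Pc=\Tc$, shows that $\Tc$ splits $\Mc_\psi$.
\end{proof}

\begin{example}\label{ex:signs}
The sequence $z_i=y_i+\sqrt t\,s_i$ of the introduction has core $W^*(y_1,y_2,\ldots)$, by Example~\ref{ex:rigid} and Corollary~\ref{cor:semi}.
Its tail algebra is trivial, and it is neither rigid nor quantum symmetric.
\end{example}

\section{Free entropy of tracial symmetric states}
\label{sec:entropy}

In this section, $\Mc$ is a symmetric system with separable predual whose state $\tau$ is a trace, and $\Cc$ is its core.

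\subsection{The entropy per site}

We recall some facts about the relative free Fisher information $\Phi^*$ and the nonmicrostates free entropy $\chi^*$ from \cite[Corollaries 3.9 and 6.14, \S7]{V98a}.
Let $y$ be a self-adjoint $d$-tuple, let $\Bc$ be a subalgebra, and let $s$ be a standard free semicircular $d$-tuple that is free from $\Bc\vee W^*(y)$.
For $t>0$,
\begin{equation}\label{eq:fisher}
\Phi^*(y+\sqrt t\,s:\Bc)=\frac1t\sum_{r=1}^d\big\|E_{\Bc\vee W^*(y+\sqrt t\,s)}(s^r)\big\|_2^2 .
\end{equation}
This is at least $d^2/(dt+\sum_r\|y^r\|_2^2)$, and it increases to $\Phi^*(y:\Bc)$ as $t\downarrow0$.
By definition,
\begin{equation}\label{eq:chi}
\chi^*(y:\Bc)=\frac d2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac d{1+t}-\Phi^*(y+\sqrt t\,s:\Bc)\Big)\,dt .
\end{equation}
The algebra $\Bc$ is omitted from the notation when it is $\Cpx$.

\begin{thm}\label{thm:mean}
Let $y$ be a self-adjoint $d$-tuple in $\Mc_1$ whose translates generate $\Mc$.
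Then, with infinite values allowed,
\begin{align*}
\lim_{n\to\infty}\tfrac1n\Phi^*(y_1,\ldots,y_n)&=\Phi^*(y_1:\Cc_1),\\
\lim_{n\to\infty}\tfrac1n\chi^*(y_1,\ldots,y_n)&=\chi^*(y_1:\Cc_1).
\end{align*}
\end{thm}
\begin{proof}
Fix $t>0$, and let $z_i$ and $\Qc$ be as in Corollary~\ref{cor:semi}, with $\Pc=\Mc$.
By \eqref{eq:fisher} and symmetry,
\[
\frac1n\Phi^*(z_1,\ldots,z_n)=\frac1t\sum_r\|E_{W^*(z_1,\ldots,z_n)}(s_1^r)\|_2^2
\ \nearrow\ \frac1t\sum_r\|E_\Qc(s_1^r)\|_2^2 .
\]
The element $E_\Qc(s_1^r)$ is fixed by $\Sigma_1$, so it lies in $\Qc_1=\Cc_1\vee W^*(z_1)$.
By \eqref{eq:fisher}, the limit is $\Phi^*(z_1:\Cc_1)$.
Interchanging the suprema over $n$ and $t$ gives the first formula.
The second follows from \eqref{eq:chi} by monotone convergence, since the lower bound on $\Phi^*$ gives an integrable upper bound for the integrands.
\end{proof}

In Example~\ref{ex:signs}, the entropy per site is $\frac12\log(2\pi et)$, which is the entropy of the noise alone.
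Let $\chi$ denote microstates free entropy.

\begin{cor}
If $\limsup_n\frac1n\chi(y_1,\ldots,y_n)>-\infty$, or if the same holds for $\chi^*$, then $\Mc=\Mc_1*_{\Cc_1}(\Cc_1\vee\Mc_{\ne1})$, and both free factors are larger than $\Cc_1$.
\end{cor}
\begin{proof}
If either factor equals $\Cc_1$, then $\Mc$ is rigid and $y_1$ lies in $\Cc_1$.
Then \eqref{eq:fisher}, with $\Bc=\Cc_1$, equals $d/t$, so $\chi^*(y_1:\Cc_1)=-\infty$.
Now use Theorem~\ref{thm:mean} and the inequality $\chi\le\chi^*$ of Biane, Capitaine and Guionnet~\cite{BCG03}.
\end{proof}

\subsection{Completely positive entropy}

Let $\tr$ be the normalized trace on $M_N(\Cpx)$, with its norm $\|\cdot\|_2$, and let $\Ball_N$ be the set of self-adjoint contractions.
A GUE matrix has density proportional to $\exp(-N^2\|G\|_2^2/2)$.
We use Voiculescu's asymptotic freeness theorems in the following form (see \cite{V98b} and \cite[\S5.4]{AGZ10}).
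Take deterministic tuples from $\Ball_N$ whose laws converge.
Then independent GUE matrices converge in law, in probability, to a semicircular family free from the limit of these tuples.
Likewise, conjugates of the tuples by independent Haar unitaries converge to free copies of their limit.

We write $H(\cdot\,|\,\cdot)$ for classical relative entropy and $I(\cdot\,;\cdot)$ for mutual information.
Suppose that a tuple $Y$ of self-adjoint matrices is a function of a random variable $J$, and that $G$ is a GUE tuple independent of $J$.
Then
\begin{equation}\label{eq:channel}
I(J;Y+\sqrt t\,G)\le\frac{N^2}{2t}\,\Ex\sum_r\|Y^r\|_2^2 .
\end{equation}
Indeed, the right side is the mean relative entropy of the conditional law of $Y+\sqrt t\,G$ given $J$, with respect to the law of $\sqrt t\,G$.

The next definition is a version per site of Voiculescu's entropy in the presence~\cite{V96}, formulated with packing numbers.

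\begin{defi}
Let $x\in\Mc_1$ be a self-adjoint contraction.
An \emph{$n$-test} $\Oc$ consists of a finite tuple $v$ of self-adjoint contractions from $\bigcup_j\Mc_j$ and a weak$^*$-neighborhood of the law of $(x_1,\ldots,x_n,v)$.
Let $\Gamma_N(\Oc)$ be the set of $X\in\Ball_N^n$ that can be completed, by a tuple from $\Ball_N$, to a tuple with law in this neighborhood.
Let $P_\eps(\Gamma)$ be the largest size of a subset of $\Gamma$ whose points are at distance at least $\eps$ from each other in the metric
\[
\rho(X,X')=\Big(\frac1n\sum_{i=1}^n\|X_i-X_i'\|_2^2\Big)^{1/2}.
\]
With $\log0=-\infty$, put
\[
h(x)=\sup_{\eps>0}\,\limsup_{n\to\infty}\,\inf_\Oc\,\limsup_{N\to\infty}\frac{\log P_\eps(\Gamma_N(\Oc))}{nN^2}.
\]
The system has \emph{completely positive entropy} if $h(x)>0$ for every such $x$ that is not a scalar.
\end{defi}

\begin{prop}\label{prop:zero}
For every self-adjoint contraction $x\in\Cc_1$, we have $h(x)\le0$.
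\end{prop}
\begin{proof}
Fix $\eps,\eta>0$.
Choose self-adjoint contractions $y^1,y^2,\ldots$ that generate $\Mc_1$ and satisfy $\sum_r\|y^r\|_2^2<\eta$.
Put $z_j^r=y_j^r+s_j^r$.
By Corollary~\ref{cor:semi}, some polynomial in the $z_j^r$, say with $j\le m$ and $r\le d$, is within $\eps/3$ of $x$ in $\|\cdot\|_2$.
Let $n\ge m$.
Permuting $\{1,\ldots,n\}$, we get polynomials $p=(p_1,\ldots,p_n)$ in the $z_j^r$ with $j\le n$ and $r\le d$, such that $\|p_i(z)-x_i\|_2\le\eps/3$.

There is an $n$-test $\Oc$, with $v=(y_j^r)_{j\le n,\,r\le d}$, such that for all large $N$ every tuple $(X,Y)$ passing the test satisfies
\[
\sum_{j,r}\|Y_j^r\|_2^2\le n\eta,\qquad \mathbb P\big(\rho(p(Y+G),X)<\eps/2\big)\ge\tfrac12,
\]
where $G$ is a GUE tuple.
Otherwise there would be a sequence of counterexamples converging in law to $(x_1,\ldots,x_n,v)$, with $N\to\infty$, contrary to asymptotic freeness.

Take an $\eps$-separated set of $P\ge1$ points in $\Gamma_N(\Oc)$, and choose a completion $Y$ of each.
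Let $J$ be a uniformly random point of this set.
Then $J$ can be read off from $Y+G$ with probability at least $\frac12$.
By Fano's inequality and \eqref{eq:channel},
\[
\tfrac12\log P-\log2\le I(J;Y+G)\le\tfrac12nN^2\eta .
\]
Since $\eps$ and $\eta$ were arbitrary, $h(x)\le0$.
\end{proof}

\begin{thm}\label{thm:cpe}
Let $A$ be separable and let $\psi\in\SSt(A)$ be a trace.
\begin{enumerate}[(i)]
\item If $h(x)>0$ for every self-adjoint contraction $x\in(\Mc_\psi)_1$ outside the tail algebra, then $\psi$ is quantum symmetric.
\item The system $\Mc_\psi$ has completely positive entropy if and only if $\psi=*_1^\infty\tau_0$ for a trace $\tau_0$ on $A$ such that $\pi_{\tau_0}(A)''$ is Connes embeddable.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\Mc=\Mc_\psi$.
In (i), Proposition~\ref{prop:zero} gives $\Cc_1=\Tc$, and Theorem~\ref{thm:descr} applies.
If the entropy is completely positive, then $\Cc_1=\Cpx$, so the $\Mc_i$ are free and $\psi$ is a free product trace.
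Moreover, either $\Mc_1=\Cpx$, or $h(x)>-\infty$ for some $x$.
In the latter case all finite tuples in $\Mc_1$ have microstates.
So $\Mc_1$ is Connes embeddable.

Conversely, let $\psi=*_1^\infty\tau_0$ be as in (ii).
By Lemma~\ref{lem:site}, $\Mc_1\cong\pi_{\tau_0}(A)''$.
Let $x\in\Mc_1$ be a self-adjoint contraction with variance $a>0$, and fix an $n$-test $\Oc$.
The entries of its tuple $v$ are translates of entries of a finite tuple $u$ in $\Mc_1$.
Choose tuples $(X,Y)$ from $\Ball_N$ that converge in law to $(x,u)$, and conjugate them by independent Haar unitaries $U_1,U_2,\ldots$.
By asymptotic freeness, $\widetilde X=(U_iXU_i^*)_{i\le n}$ lies in $\Gamma_N(\Oc)$ with probability tending to $1$.

For fixed $W\in\Ball_N^n$, the function
\[
f(U_1,\ldots,U_n)=\frac1n\sum_{i=1}^n\tr\big((U_iXU_i^*-\tr X)W_i\big)
\]
has mean zero.
It is Lipschitz with constant $\ell=2/\sqrt{nN}$ for the $\ell^2$-sum of the unnormalized Hilbert--Schmidt metrics.
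Concentration on products of unitary groups~\cite{MM13} gives $\mathbb P(f\ge r)\le\exp(-c_0Nr^2/\ell^2)$, with an absolute constant $c_0>0$.
For large $N$, the inequality $\rho(\widetilde X,W)<a/3$ implies $f\ge a/2$.
It therefore has probability at most $\exp(-c_0a^2nN^2/16)$.
The balls of radius $a/3$ about a maximal $(a/3)$-separated set cover $\Gamma_N(\Oc)$.
Hence $h(x)\ge c_0a^2/16>0$.
\end{proof}

\section{A Sanov theorem for symmetric states}
\label{sec:sanov}

Let $A$ be separable, and let $R_N$ be the compact metrizable space of unital $*$-homomorphisms $A\to M_N(\Cpx)$.
A probability measure $\mu$ on $R_N$ defines a symmetric trace
\[
\psi_\mu=\int\tr\circ(*_{i=1}^\infty\pi_i)\;d\mu^{\otimes\infty}(\pi_1,\pi_2,\ldots).
\]
For $\pi\in R_N^n$, let $L=\frac1n\sum_i\delta_{\pi_i}$ be the empirical measure.
Mean field interactions are continuous functions of $\psi_L$.
For example, if $X_i=\pi_i(a)$, then
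\[
\psi_L\big(\lambda_1(a)\lambda_2(a)\lambda_1(a)\lambda_2(a)\big)=\frac1{n^2}\sum_{i,j}\tr(X_iX_jX_iX_j).
\]

\begin{thm}\label{thm:sanov}
Let $F:\SSt(A)\to\mathbf R$ be weak$^*$-continuous and let $\eps>0$.
There is $n_0$ such that for all $n\ge n_0$, all $N\ge1$ and all probability measures $\nu$ on $R_N$,
\[
\bigg|\frac1{nN^2}\log\int e^{nN^2F(\psi_L)}\,d\nu^{\otimes n}
-\sup_\mu\Big(F(\psi_\mu)-\frac{H(\mu\,|\,\nu)}{N^2}\Big)\bigg|\le\eps .
\]
\end{thm}

For fixed $N$ and $\nu$, this is Sanov's theorem in Laplace form.
The point is that $n_0$ does not depend on $N$, so $N$ may tend to infinity first, as it does in free probability.
The proof needs two intermediate results.
The first is a matrix counterpart of the induction in Theorem~\ref{thm:noise}.

\begin{lemma}\label{lem:deconv}
Let $p$ be a monomial in $d+e$ self-adjoint variables and let $t>0$.
There are functions $\Psi_p$ on $M_N(\Cpx)_{\rm sa}^d\times\Ball_N^e$, bounded and $\|\cdot\|_2$-Lipschitz uniformly in $N$, such that for a GUE $d$-tuple $G$,
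\[
\lim_{N\to\infty}\ \sup_{X\in\Ball_N^d,\,Y\in\Ball_N^e}\Ex\,\big|\Psi_p(X+\sqrt t\,G,Y)-\tr p(X,Y)\big|=0 .
\]
\end{lemma}
\begin{proof}
Let $s$ be a standard free semicircular $d$-tuple, free from tracial variables $(x,y)$.
For every monomial $q$, the free Wick formula expresses $\tau(q(x+\sqrt t\,s,y))-\tau(q(x,y))$ as a universal polynomial in the traces of shorter monomials in $(x,y)$.
By induction on the degree, $\tau(p(x,y))$ is a universal polynomial in the traces of monomials in $(x+\sqrt t\,s,y)$.

Define $\Psi_p(Z,Y)$ by evaluating this polynomial at $(\vartheta(Z),Y)$, where $\vartheta$ truncates the spectrum of each entry to $[-1-3\sqrt t,\,1+3\sqrt t]$.
Since $\vartheta$ is a contraction for $\|\cdot\|_2$, the functions $\Psi_p$ are uniformly bounded and uniformly Lipschitz.
If the limit failed, it would fail along a sequence of tuples $(X,Y)$ that converges in law.
This contradicts asymptotic freeness, because $\mathbb P(\|G^r\|>3)\to0$.
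\end{proof}

Let $\Pi$ be a finite set of such monomials.
For $X=(X_1,\ldots,X_n)\in(\Ball_N^d)^n$, define a function on $\Pi\times\Ball_N^e$ by
\[
f_X(p,Y)=\frac1n\sum_{i=1}^n\tr p(X_i,Y).
\]
The next result says that a small fraction of the information in $X$ determines this function uniformly.
Its proof sets $O(N^2)$ parameters against a large number of matrices.
That comparison also occurs in OpenAI's example with $\chi<\chi^*$, as presented by Jekel~\cite{J26}.

\begin{prop}\label{prop:sketch}
Given $\Pi$ and $\delta>0$, the following holds for all sufficiently large $n$, uniformly in $N$.
For every random $X\in(\Ball_N^d)^n$ there is a random variable $W$, a function of $X$ and of independent noise, such that
\[
I(X;W)\le\delta nN^2,\qquad\Ex\,\big\|f_X-\Ex[f_X\,|\,W]\big\|_\infty\le\delta .
\]
\end{prop}
\begin{proof}
By the conditional Jensen inequality, the second bound follows if we find a function $g_W$, determined by $W$, with $\Ex\|f_X-g_W\|_\infty\le\delta/2$.

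Put $t=d/\delta$ and $W_i=X_i+\sqrt t\,G_i$, with independent GUE tuples $G_i$.
By \eqref{eq:channel}, $I(X;W)\le\delta nN^2$.
Let
\[
g_W(p,Y)=\frac1n\sum_{i=1}^n\Psi_p(W_i,Y).
\]
Condition on $X$, and fix $(p,Y)$.
By Lemma~\ref{lem:deconv}, there is $N_0=N_0(\Pi,\delta)$ such that $u=|f_X(p,Y)-g_W(p,Y)|$ has mean at most $\delta/8$ whenever $N\ge N_0$.
As a function of the standard Gaussian coordinates of the $G_i$, the variable $u$ is Lipschitz with constant $\Lambda\sqrt t/(N\sqrt n)$, where $\Lambda$ is a Lipschitz constant for the $\Psi_p$.
Gaussian concentration gives $\mathbb P(u>\delta/4)\le e^{-c_1nN^2}$.

Both $f_X$ and $g_W$ are bounded and Lipschitz in $Y$, uniformly in $n$ and $N$.
The set $\Ball_N^e$ lies in a Euclidean ball of radius $\sqrt e$ and dimension $eN^2$.
So there is a fixed net in it, with at most $\exp(c_2N^2)$ points, that determines $\|f_X-g_W\|_\infty$ to within $\delta/8$.
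Here $c_1,c_2>0$ depend only on $\Pi$ and $\delta$.
Thus
\[
\mathbb P\big(\|f_X-g_W\|_\infty>3\delta/8\big)\le|\Pi|\exp\big((c_2-c_1n)N^2\big).
\]
For large $n$, this gives the required bound for all $N\ge N_0$.

For each of the finitely many $N<N_0$, we choose $W$ differently.
By the Arzel\`a--Ascoli theorem, all the functions $f_X$, for all $n$, lie in one compact subset of $C(\Pi\times\Ball_N^e)$.
Let $W=g_W$ be the first nearest point to $f_X$ in a fixed finite $(\delta/2)$-net of this subset.
Then $I(X;W)$ is bounded independently of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sanov}]
The function $F$ is bounded and uniformly continuous.
So there are self-adjoint contractions $a^1,\ldots,a^d\in A$, a finite set $\Omega$ of words in the $\lambda_j(a^r)$ with $j\le k$, and a constant $c$, such that
\begin{equation}\label{eq:unif}
|F(\psi)-F(\psi')|\le\frac\eps2+c\sum_{w\in\Omega}|\psi(w)-\psi'(w)|\qquad(\psi,\psi'\in\SSt(A)).
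\end{equation}
Let $V_n$ be the normalized logarithm in the theorem, and let $V$ be the supremum.
The Gibbs variational principle says that
\begin{equation}\label{eq:gibbs}
V_n=\max_\gamma\Big(\int F(\psi_L)\,d\gamma-\frac{H(\gamma\,|\,\nu^{\otimes n})}{nN^2}\Big),
\end{equation}
where $\gamma$ ranges over the probability measures on $R_N^n$.

For the lower bound, take $\gamma=\mu^{\otimes n}$.
The number $\psi_L(w)$ is an average over $\{1,\ldots,n\}^k$ of terms bounded by $1$.
A term with distinct indices has mean $\psi_\mu(w)$, and terms with disjoint sets of indices are independent.
Hence $\Ex|\psi_L(w)-\psi_\mu(w)|^2\le8k^2/n$.
By \eqref{eq:unif}, $V_n\ge V-\eps$ for large $n$, uniformly in $N$ and $\nu$.

For the upper bound, let $\pi$ have the law $\gamma$ that attains the maximum in \eqref{eq:gibbs}, and put $X_i=(\pi_i(a^r))_{r\le d}$.
Let $\Pi$ consist of the monomials obtained from the words in $\Omega$ by calling the variables at one site $X$ and the other $e=(k-1)d$ variables $Y$.
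For $\delta>0$, take $W$ from Proposition~\ref{prop:sketch}, and note that $I(\pi;W)=I(X;W)$.
Let $\gamma_W$ be the conditional law of $\pi$ given $W$.
Let $\mu_W=\Ex[L\,|\,W]$, which is the average of the $n$ marginals of $\gamma_W$.
Replacing the factors of $L^{\otimes k}$ by $\mu_W$ one at a time, we get
\[
\Ex\,|\psi_L(w)-\psi_{\mu_W}(w)|\le k\,\Ex\,\big\|f_X-\Ex[f_X\,|\,W]\big\|_\infty\le k\delta\qquad(w\in\Omega).
\]
Relative entropy is convex, and it is superadditive with respect to a product measure.
Therefore
\[
H(\gamma\,|\,\nu^{\otimes n})+I(\pi;W)=\Ex\,H(\gamma_W\,|\,\nu^{\otimes n})\ge n\,\Ex\,H(\mu_W\,|\,\nu).
\]
Inserting these estimates and \eqref{eq:unif} into \eqref{eq:gibbs} gives
\[
V_n\le\Ex\Big(F(\psi_{\mu_W})-\frac{H(\mu_W\,|\,\nu)}{N^2}\Big)+\frac\eps2+(ck|\Omega|+1)\delta .
\]
The expectation is at most $V$.
Choosing $\delta$ small, depending only on $F$ and $\eps$, we obtain $V_n\le V+\eps$ for all large $n$.
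\end{proof}

\begin{remark}
For any sequence of reference measures $\nu_N$, the theorem allows the limit in $n$ to be interchanged with the upper limit, the lower limit or any ultrafilter limit in $N$.
It does not assert that the supremum converges as $N\to\infty$.
\end{remark}

\end{document}
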